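\documentclass[oneside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Stable Linearity of Topological Symmetries of $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $G$ be a finite group. An action of $G$ on a Euclidean space is \emph{linearizable} if it is topologically conjugate to an orthogonal action. Smooth actions on $\R^3$ are linearizable (cf.\ [20], [15]). Topological actions need not be. Bing constructed periodic homeomorphisms with wild fixed point sets, and these fall into uncountably many conjugacy classes (cf.\ [3], [6]).

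Wild actions nevertheless have much in common with linear ones. Kwasik and Sun [16] proved that a finite group of orientation preserving homeomorphisms of $\R^3$ embeds in $SO(3)$. Zimmermann [29] gave another proof, and Sun [26] obtained an embedding in $O(3)$ without the hypothesis on orientation. Later Pardon [21] showed that every finite group action on a 3-manifold is a limit of smooth actions, so every action on $\R^3$ is a limit of linearizable ones. These results determine the groups and approximate the actions, but they do not produce conjugacies.

For spaces, a classical way to remove wildness is to take products. Bing's dogbone space is not a manifold, yet its product with a line is $\R^4$ (cf.\ [4]), and the product of two such spaces is a manifold as well (cf.\ [2]). For actions, a factor on which $G$ acts trivially is of no help, since a wild fixed point set stays wild. This suggests letting $G$ act on both factors.

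\medskip
\textbf{Problem}: \emph{Is every topological action of a finite group on $\R^3$ a direct factor of a linear action? Which representations can serve as the other factor?}
\medskip

We show that the first question has a positive answer, and that the action itself can serve as the other factor. Below, $G$ acts effectively on $\R^3$ and diagonally on products, and $\cong$ denotes topological conjugacy.

\begin{theorem}
To every topological action $\varphi$ of a finite group $G$ on $\R^3$ one can assign a faithful representation $\rho_\varphi:G\to O(3)$, with image in $SO(3)$ if $\varphi$ preserves orientation, such that
\[ \varphi\times\varphi\;\cong\;\rho_\varphi\oplus\rho_\varphi \qquad\text{on }\R^6 . \]
More generally, $\varphi\times\psi\cong\rho_\varphi\oplus\rho_\psi$ for any two such actions $\varphi,\psi$ of $G$.
\end{theorem}

This contains the theorems of [16] and [26], and it shows that the embedding of $G$ can be chosen to describe the square of the action completely. For example, the Cartesian square of Bing's wild involution is conjugate to a linear involution of $\R^6$.

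We also answer the second question for all representations of dimension at least two.

\begin{theorem}
Let $\varphi$ be as above and let $W$ be an orthogonal representation of $G$, not necessarily faithful, with $\dim W\geqslant2$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\varphi\times W\cong\rho_\varphi\oplus W$;
\item[(ii)] $\varphi\times W$ is linearizable;
\item[(iii)] every $g\neq1$ which acts trivially on $W$ has a locally flat fixed point set in $\R^3$.
\end{enumerate}
In particular, (i) holds whenever $W$ is faithful.
\end{theorem}

Thus one faithful factor reduces the uncountably many actions on $\R^3$ to finitely many linear ones. Our method does not cover $\dim W=1$.

Two obstacles have to be overcome. First, Pardon's theorem gives a sequence of approximations, whereas we need an equivariant map from a single linear action onto the wild one. Second, the resulting map between the products has to be replaced by an equivariant homeomorphism. The closest result of this kind, due to Steinberger and West [25], assumes that both actions are locally linear, which here is part of what must be proved. We use instead a controlled form of the engulfing arguments of Stallings [24] and McMillan [18].

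\section{Proofs}

We assume $G\neq1$. The \emph{singular set} $\Sigma$ of an action is the set of points with nontrivial stabilizer. Actions and proper maps on Euclidean spaces are extended to the one point compactifications when convenient.

\subsection{Outline of Proof}

The argument has three parts.

\textbf{A.} There is an equivariant cell-like map $f$ from an orthogonal action $\rho=\rho_\varphi$ to $\varphi$ which is bijective on singular sets (Section 2.3). To find it, we join successive smooth approximations of $\varphi$ by chains of actions in which neighbors differ only inside small balls.

\textbf{B.} The preimage under $f$ of the wild singular set is in general larger than the linear singular set. Paths can always be pushed off the excess. In the products of Theorems 1 and 2, disks can be pushed off it as well (Section 2.4).

\textbf{C.} In dimensions $\geqslant5$ this allows us to shrink the fibers over the singular set (Section 2.5). What remains is a cell-like map of free actions, to which Siebenmann's approximation theorem applies.

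\subsection{Preliminaries}

A \emph{compression} of a map $(L,L_0)\to(Y,Y')$ is a homotopy rel $L_0$ to a map into $Y'$. The pair $(Y,Y')$ is \emph{$k$-connected} if all maps from $(D^j,\partial D^j)$, $j\leqslant k$, can be compressed. Given a map $p$ from $Y$ to a metric space, a subset of $Y$ \emph{lies over} $S$ if its image is contained in $S$. The \emph{size} of a homotopy in $Y$ is the supremum of the diameters of the images of its tracks. In dimension three, a \emph{ball} is a smoothly embedded closed 3-ball.

We use the following known results.

\medskip
\textbf{P.1} ([21], Theorem 1.1). A topological action of $G$ on a smooth 3-manifold, smooth near a closed invariant set $A$, can be approximated by smooth actions which coincide with it near $A$. The error can be bounded by any positive continuous function.

\textbf{P.2} (Equivariant sphere theorem, [19]). If $G$ acts smoothly on a compact 3-dimensional submanifold of $\R^3$, then its interior contains an invariant finite family of disjoint smooth spheres which generates $\pi_2$ of each component as a $\pi_1$-module.

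\textbf{P.3} ([12], Theorem E and Section 2.4). A smooth finite group action on a ball is smoothly conjugate to an orthogonal action. By the uniqueness of equivariant tubular neighborhoods (cf.\ [8]), the shell between two nested invariant balls is therefore equivariantly a product.

\textbf{P.4.} A proper surjection $f$ between manifolds is \emph{cell-like} if each fiber is null-homotopic in each of its neighborhoods. Equivalently, $f^{-1}(U)\to U$ is a homotopy equivalence for every open $U$. A uniform limit of homeomorphisms of $S^n$ is cell-like (cf.\ [17]). A cell-like map between $n$-manifolds, $n\geqslant5$, can be approximated by homeomorphisms, with error bounded by any positive continuous function [22]. A cell-like self-map of $S^3$ is a uniform limit of homeomorphisms ([1], [22]), and hence of diffeomorphisms by the theorems of Bing and Moise (cf.\ [21]).

\textbf{P.5} (Controlled engulfing; [7], [27], [23], see also [11], Chapter 3). Let $Q$ be a PL $n$-manifold with a map to a compact metric space, and let $r\leqslant n-3$ and $\eps>0$. There are $\delta>0$ and an integer $m$ with the following property. Let $V$ and $M_0\subset\dots\subset M_m$ be open in $Q$. Suppose that for $i<m$ every map of a compact polyhedral pair of dimension $\leqslant r$ into $(M_i,V\cap M_i)$ has a compression in $(M_{i+1},V\cap M_{i+1})$ of size $<\delta$. Let $T\subset M_0$ be a closed subpolyhedron of $Q$ with $\dim T\leqslant r$ and $T-V$ compact. Then $T\subset h(V)$, where $h$ is the end of a compactly supported ambient isotopy of size $<\eps$.

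\medskip
Small compressions are assembled by the usual induction over skeleta. We write $N(C,\delta)$ for the open $\delta$-neighborhood of $C$.

\begin{lemma}\label{skeleta}
Let $p:Y\to X$ be a map to a metric space, $Y'\subset Y$, $C\subset X$ and $0<\delta_0<\dots<\delta_{k+1}$. Suppose that for $x\in C$ and $j\leqslant k$, every map $(D^j,\partial D^j)\to(Y,Y')$ over $N(x,2\delta_j)$ can be compressed over $N(x,\delta_{j+1})$. Then every map of a compact polyhedral pair of dimension $\leqslant k$ into $(Y,Y')$ over $N(C,\delta_0/3)$ has a compression each of whose tracks lies over some $N(x,\delta_{k+1})$, $x\in C$.
\end{lemma}

\begin{proof}
Subdivide so that each simplex $s$ lies over $N(x_s,\delta_0/2)$ for some $x_s\in C$. Then $d(x_s,x_{s'})<\delta_0$ if $s'$ is a face of $s$. We compress each $j$-simplex $s$ over $N(x_s,\delta_{j+1})$, by induction on $j$. This is possible because $s$, together with the homotopy already chosen on $\partial s$, is a $j$-cell over $N(x_s,2\delta_j)$ with boundary in $Y'$.
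\end{proof}

If the data are equivariant, the metric is invariant and $G$ acts freely on the polyhedron, then treating one simplex from each orbit gives an equivariant compression.

\subsection{The Linear Model}

Fix an action $\varphi$ on $\R^3$, extend it to $S^3$, and choose an invariant metric $d$. Closeness of actions on $S^3$ means uniform closeness.

\subsubsection{Chains of Actions}

Two actions $\alpha,\beta$ \emph{agree at} $x$ if $\alpha(g)x=\beta(g)x$ for all $g$. They then agree on the whole orbit of $x$. Hence the closure $D(\alpha,\beta)$ of the set where they disagree is invariant under both. An action is \emph{smooth near} $A$ if it is smooth on an invariant open set containing $A$.

\begin{lemma}\label{balls}
Let $U$ be a neighborhood of an orbit $\omega$ of $\varphi$. There are a neighborhood $V$ of $\omega$ and $\delta>0$ such that every smooth action $\alpha$ which is $\delta$-close to $\varphi$ admits disjoint balls $B_z\ni z$, $z\in\omega$, with
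\[ V\subset\bigcup\Int B_z,\qquad B_z\subset U,\qquad \alpha(g)B_z=B_{\varphi(g)z}. \]
\end{lemma}

\begin{proof}
Write $gz=\varphi(g)z$. Choose disjoint balls $R_z\subset U$ around the points $z$, and smaller ones $R_z'$ with $\varphi(g)R'_z\subset\Int R_{gz}$. Let $S$ be a union of small spheres $S_z$ around the points $z$, with $\varphi(G)S\subset\bigcup\Int R'_z$. Choose connected open neighborhoods $V_z$ of $z$ whose closures miss $\varphi(G)S$, and put $V=\bigcup V_z$.

For $\alpha$ close to $\varphi$ we have $\alpha(g)R'_z\subset R_{gz}$ and $\alpha(g)z\in V_{gz}$, and $\alpha(G)S$ lies in $\bigcup\Int R'_z-\overline V$. Apply P.2 to a compact invariant manifold neighborhood of $\alpha(G)S$ in this open set. Since $S_z$ is essential in $R_z-\{z\}$, some sphere of the resulting family bounds a ball in $R'_z$ containing $z$, and hence $V_z$. The image of such a ball under $\alpha(g)$ is a ball of the same kind for $gz$. For each $z$ these balls are nested, and we let $B_z$ be the largest.
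\end{proof}

\begin{lemma}\label{local}
Suppose finitely many actions $\alpha_i$ agree on an open set $U$ and are smooth near a closed set $A$. Put $\Omega=\alpha_i(G)U$. By a common, arbitrarily small change on $\Omega$, and no change elsewhere, they can be made smooth near $A\cup U$.
\end{lemma}

\begin{proof}
Let $A'$ be a closed neighborhood of $A$ near which all $\alpha_i$ are smooth. Apply P.1 to the common action on $\Omega$, relative to $\Omega\cap\bigcup_i\alpha_i(G)A'$, with error tending to zero at the frontier of $\Omega$.
\end{proof}

The next lemma smooths a whole chain of actions while keeping track of where its members differ.

\begin{lemma}\label{chain}
Let $\alpha_0,\dots,\alpha_k$ be actions on $S^3$ and let $O_j\supset D(\alpha_{j-1},\alpha_j)$ be open. There are smooth actions $\beta_i$ arbitrarily close to $\alpha_i$ such that $D(\beta_{j-1},\beta_j)\subset O_j$, and $\beta_i=\alpha_i$ whenever $\alpha_i$ is smooth.
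\end{lemma}

\begin{proof}
Choose a continuous $t_j:S^3\to[0,1]$ equal to $1$ on $D(\alpha_{j-1},\alpha_j)$ and to $0$ off $O_j$. Taking minima over orbits makes $t_j$ invariant under $\alpha_j$, and then it is invariant under $\alpha_{j-1}$ too. List the subsets $J_1,\dots,J_l$ of $\{1,\dots,k\}$ in order of nondecreasing cardinality. Choose numbers
\[ 1>a_0>c_1>b_1>a_1>c_2>b_2>a_2>\dots>a_l>0 \]
and put
\begin{align*}
C_s&=\{t_j\geqslant c_s\text{ for }j\in J_s,\quad t_j\leqslant c_s\text{ for }j\notin J_s\},\\
U_s&=\{t_j> b_s\text{ for }j\in J_s,\quad t_j< a_{s-1}\text{ for }j\notin J_s\}.
\end{align*}
The closed sets $C_s\subset U_s$ cover $S^3$. Indeed, for given $x$, send $s$ to the position of $\{j:t_j(x)\geqslant c_s\}$ in the list. This is a nondecreasing self-map of $\{1,\dots,l\}$, so it has a fixed point $s$, and then $x\in C_s$.

We change the actions in $l$ stages. After stage $s$ they will all be smooth near $C_1\cup\dots\cup C_s$, and those numbered $j-1$ and $j$ will agree on $\{t_j<a_s\}$.

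At stage $s$, cut the sequence into blocks by separating $j-1$ from $j$ for each $j\in J_s$. The actions in a block agree on $U_s$. If the block contains one of the originally smooth actions, then all its members are smooth near $U_s$ and we leave it alone. Otherwise we apply Lemma \ref{local} to it, with $U=U_s$ and $A=C_1\cup\dots\cup C_{s-1}$. No new disagreement arises within a block. For $j\in J_s$, the actions numbered $j-1$ and $j$ change only on their orbits of $U_s\subset\{t_j>b_s\}$. These orbits lie in $\{t_j>a_s\}$ if the earlier changes were small enough, since $t_j$ was invariant at the start. This completes stage $s$.

At the end, $D(\beta_{j-1},\beta_j)\subset\{t_j\geqslant a_l\}\subset O_j$.
\end{proof}

\begin{proposition}\label{small}
For every $\eps>0$ there are $\delta\in(0,\eps)$ and a cover of $S^3$ by $\varphi$-invariant open sets $U_1,\dots,U_k$ with the following property. If $\alpha_0,\dots,\alpha_k$ are smooth actions $\delta$-close to $\varphi$ and $D(\alpha_{j-1},\alpha_j)\subset U_j$, then $\alpha_k=h\alpha_0h^{-1}$ for a homeomorphism $h$ with $d(h,\id)\leqslant\eps$.
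\end{proposition}

\begin{proof}
The orbit space of $\varphi$ has covering dimension three, since the orbit map is open and finite-to-one. Hence $S^3$ is covered by four invariant open sets $O_1,\dots,O_4$ whose components have diameter $<\eps/4$. For each orbit choose an $O_a$ containing it and apply Lemma \ref{balls} with $U=O_a$. We may take the resulting $V$ to be open and invariant. Let $U_1,\dots,U_k$ be a finite cover by such sets $V$, listed in order of nondecreasing $a$, and let $\delta<\eps$ be below the corresponding constants.

Put $\alpha=\alpha_{j-1}$ and $\beta=\alpha_j$, and let $B_z\subset O_a$ be the balls for $\alpha$ whose interiors cover $U_j$. The two actions agree off these interiors, so they permute the balls in the same way. Fix $z$. By P.3, both actions of the stabilizer on $B_z$ are cones on their common action on $\partial B_z$. So the identity of $\partial B_z$ extends to a conjugacy $h_j$ on $B_z$. Extend $h_j$ by $\beta(g)h_j\alpha(g)^{-1}$ on $\alpha(g)B_z$ and by the identity elsewhere. Then $\beta=h_j\alpha h_j^{-1}$.

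The map $h_j$ is supported in $O_a$ and preserves each of its components. The same holds for the product of all $h_j$ with a given $a$, however many there are. Thus $h=h_k\cdots h_1$ is a product of four homeomorphisms, each moving points by less than $\eps/4$.
\end{proof}

\subsubsection{Passage to the Limit}

\begin{proposition}\label{limit}
There are a smooth action $\sigma$ on $S^3$ and an equivariant cell-like map $f:(S^3,\sigma)\to(S^3,\varphi)$.
\end{proposition}

\begin{proof}
Take $\delta$ and $U_1,\dots,U_k$ from Proposition \ref{small} for $\eps=2^{-i}$. Choose a closed cover $\{C_j\}$ and open sets $U_j'$ with $C_j\subset U'_j\subset\overline{U'_j}\subset U_j$. Starting with $\alpha_0=\varphi$, obtain $\alpha_j$ from $\alpha_{j-1}$ by Lemma \ref{local}, with $U=U'_j$ and $A=C_1\cup\dots\cup C_{j-1}$. If the changes are small enough, all $\alpha_j$ are $\delta/2$-close to $\varphi$ and $D(\alpha_{j-1},\alpha_j)\subset U_j$. The last action $\sigma_i=\alpha_k$ is smooth.

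Join the chains for $i$ and $i+1$ into one chain $\sigma_i,\dots,\varphi,\dots,\sigma_{i+1}$, and smooth it by Lemma \ref{chain}. Its ends do not change, and Proposition \ref{small} applies to both halves. Therefore $\sigma_{i+1}=h_i\sigma_ih_i^{-1}$ with $d(h_i,\id)\leqslant2^{1-i}$. The homeomorphisms $H_i=h_i\cdots h_1$ converge uniformly to a cell-like map $f$. Since $H_i\sigma_1(g)=\sigma_{i+1}(g)H_i$ and $\sigma_i\to\varphi$, we get $f\sigma_1(g)=\varphi(g)f$.
\end{proof}

\begin{lemma}\label{fibers}
Let $f$ be any equivariant cell-like map from a smooth action $\sigma$ on $S^3$ to $\varphi$. Each fiber $f^{-1}(x)$ has arbitrarily small neighborhoods which are $\sigma(G_x)$-invariant balls. For every subgroup $H\subset G_x$, the set $f^{-1}(x)\cap\Fix\sigma(H)$ is a nested intersection of cells, and so is nonempty and connected.
\end{lemma}

\begin{proof}
Apply Lemma \ref{balls} to a small neighborhood of the orbit of $x$. If $u$ is a diffeomorphism close to $f$, then $u\sigma u^{-1}$ is close to $\varphi$ and $u(f^{-1}(x))$ lies in the interior of the resulting ball $B_x$. Then $u^{-1}(B_x)$ is an invariant ball, and it lies over a small neighborhood of $x$. The second assertion follows from P.3.
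\end{proof}

\subsubsection{The Singular Set}

\begin{proposition}\label{model}
There are a faithful representation $\rho:G\to O(3)$ and an equivariant cell-like map $f:(\R^3,\rho)\to(\R^3,\varphi)$ such that $\{0\}$ is a fiber, $f$ is injective on the singular set of $\rho$, and $f(\Fix\rho(g))=\Fix\varphi(g)$ for all $g$.
\end{proposition}

\begin{proof}
We start with the map of Proposition \ref{limit} and improve it three times.

\underline{Step 1}: Two points. Take an invariant ball around $f^{-1}(\infty)$. By P.3 the complementary ball has a fixed point, whose image $o\neq\infty$ is fixed by $\varphi$. By Lemma \ref{fibers}, the complement of $f^{-1}(o)\cup f^{-1}(\infty)$ is a doubly infinite union of shells between nested invariant balls. By P.3 it is equivariantly $S^2\times\R$, with an orthogonal action $\rho$ on $S^2$. Deleting $f^{-1}(\infty)$ and collapsing $f^{-1}(o)$, we obtain an equivariant cell-like map $f:(\R^3,\rho)\to(\R^3,\varphi)$ with $f^{-1}(o)=\{0\}$. Since $f$ is onto, $\rho$ is faithful.

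In each of the next two steps we construct a $\rho$-equivariant cell-like map $q:\R^3\to\R^3$, fixing $0$, whose fibers lie in fibers of $f$. Then $f=f'q$, where $f'$ is equivariant and is cell-like by P.4, and we replace $f$ by $f'$.

\underline{Step 2}: Axes. Call a half-line from $0$ an \emph{edge} if a nontrivial rotation in $\rho(G)$ fixes it. By Lemma \ref{fibers}, fibers meet each rotation axis in connected sets. So for each edge $e=[0,\infty)$ there is a nondecreasing surjection $m_e:[0,\infty)\to[0,\infty)$ with the same fibers as $f|e$. We choose it to depend only on the orbit of $e$. Let $\lambda:S^2\to[0,1]$ be continuous and invariant, supported in small disjoint disks around the edges, and equal to $1$ exactly on the edges. For $\theta$ in the disk around $e$ put
\[ q(r\theta)=\bigl((1-\lambda(\theta))\,r+\lambda(\theta)\,m_e(r)\bigr)\theta , \]
and let $q$ be the identity elsewhere. The new map $f$ is injective on each edge.

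In fact it is injective on the union of the edges. A fiber $f^{-1}(x)\neq\{0\}$ contains a nonzero point fixed by $G_x$, so all nontrivial rotations in $G_x$ have the same axis. The fiber meets this axis in a connected set missing $0$, and so it meets at most one edge.

\underline{Step 3}: Mirrors. Let $\Pi$ be the fixed plane of a reflection in $\rho(G)$. Let $\Gamma$ be the union of $\{0\}$ and the edges in $\Pi$, and let $J$ be the group induced on $\Pi$ by its stabilizer. We claim that there is a $J$-equivariant homotopy $m_t$ of $\Pi\cup\{\infty\}$, fixed on $\Gamma\cup\{\infty\}$, such that $m_0=\id$, $m_t$ is a homeomorphism for $t<1$, and $m_1$ has the same fibers as the restriction of $f$.

Suppose $\Pi$ contains edges. They cut $\Pi\cup\{\infty\}$ into disks. These are permuted freely by $J$, because the line of a reflection in $J$ consists of edges. On such a disk $\Delta$ the map $f$ is injective on the boundary. Its fibers are cell-like, being retracts of fibers of $f|\Pi$. By the theorems of Moore and Schoenflies, $f(\Delta)$ is a disk bounded by $f(\partial\Delta)$. Hence there is a surjection $m_1:\Delta\to\Delta$, fixed on $\partial\Delta$, with the same fibers as $f|\Delta$. It is the uniform limit of a sequence of homeomorphisms fixed on $\partial\Delta$ (cf.\ [28], [22]). Start this sequence with the identity and join consecutive terms by Alexander isotopies. This gives $m_t$ on $\Delta$, and we extend it equivariantly.

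If $\Pi$ contains no edge, then $J$ consists of rotations. No fiber $f^{-1}(x)\neq\{0\}$ meets a $J$-orbit twice, since $G_x$ fixes a nonzero point of $\Pi$ whenever the fiber meets $\Pi$. We argue as before on the sphere $(\Pi\cup\{\infty\})/J$, using the local path connectedness of the group of its homeomorphisms fixing $0$ and $\infty$, and then lift the homotopy. This proves the claim.

Choose these homotopies compatibly on each orbit of planes. Let $\nu$ be a unit normal to $\Pi$, and let $w(y)$ be $c$ times the Euclidean distance from $y\in\Pi$ to $\Gamma$. For small $c>0$ the regions $\{y+s\,w(y)\nu:|s|\leqslant1\}$ of different planes meet only in edges, and each contains no edges outside its plane. On these regions put
\[ q\bigl(y+s\,w(y)\nu\bigr)=y'+s\,w(y')\nu,\qquad y'=m_{1-|s|}(y), \]
and let $q$ be the identity elsewhere. The nontrivial fibers of $q$ are fibers of the maps $f|\Pi$, or one point unions of such fibers. The new map $f$ is injective on $\Fix\rho(g)$ for every $g\neq1$.

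Finally, by Lemma \ref{fibers} each fiber $f^{-1}(x)$ contains a point $y$ fixed by $G_x$. This gives $f(\Fix\rho(g))=\Fix\varphi(g)$. Any singular point of the fiber lies with $y$ in some $\Fix\rho(g)$, $g\neq1$, and so equals $y$.
\end{proof}

We fix such a pair $(\rho,f)$ and put $\rho_\varphi=\rho$. Since $f$ has degree $\pm1$, $\rho(g)$ preserves orientation exactly when $\varphi(g)$ does.

\subsection{Complements of Fixed Point Sets}

For $E\subset G-\{1\}$ and open $U\subset\R^3$, put
\[ \Phi_E=\bigcup_{g\in E}\Fix\varphi(g),\qquad \Lambda_E=\bigcup_{g\in E}\Fix\rho(g),\qquad
\cP_E(U)=\bigl(f^{-1}(U)-\Lambda_E,\ f^{-1}(U-\Phi_E)\bigr). \]

\begin{lemma}\label{one}
The pair $\cP_E(U)$ has trivial homology with all local coefficients. In particular it is $1$-connected.
\end{lemma}

\begin{proof}
Write the pair as $(Y,Y-A)$ and let $\mathcal L$ be a local system on $Y$. We use sheaf cohomology with compact supports (cf.\ [9]). Let $x\in U\cap\Phi_E$, and let $B$ be a small $G_x$-invariant ball around $f^{-1}(x)$. Only elements of $G_x$ have fixed points in $B$. By P.3, $(B,B\cap\Lambda_E)$ is a cone with apex in $\Lambda_E$. Thus $B-\Lambda_E$ is homeomorphic to $(\partial B-\Lambda_E)\times(0,1]$, and $H^*_c(B-\Lambda_E;\mathcal L)=0$. By continuity,
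\[ H_c^*(f^{-1}(x)-\Lambda_E;\mathcal L)=0 . \]
These spaces are the fibers of $A\to U\cap\Phi_E$, so the Leray spectral sequence gives $H^*_c(A;\mathcal L)=0$. By duality $H_*(Y,Y-A;\mathcal L)=0$.

Taking group rings as coefficients, we see that the preimage of $Y-A$ in the universal cover of each component of $Y$ is nonempty and connected. This is the last assertion.
\end{proof}

Call a subgroup $K\subset G$ \emph{tame} if $\Fix\varphi(g)$ is locally flat for every $g\in K-\{1\}$. The trivial subgroup is tame, and only this case is needed for Theorem 1 and for faithful $W$.

\begin{lemma}\label{tame}
If $K$ is tame and $E=K-\{1\}$, then $\cP_E(U)$ is $\infty$-connected for every open $U$.
\end{lemma}

\begin{proof}
Assume $K\neq1$. By Lemma \ref{skeleta} and compactness, it is enough to verify a local statement: every neighborhood $U_1$ of a point $x\in U$ contains a neighborhood $U_2$ such that $\cP_E(U_2)\to\cP_E(U_1)$ factors through an $\infty$-connected pair. This is clear for $x\notin\Phi_E$. We may also assume $x\neq f(0)$, because deleting $f(0)$ from $U$ does not change the pair. Then $\rho(K_x)$ fixes a nonzero vector, and there are two cases.

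\underline{Case 1}: $K_x$ is generated by one rotation or one reflection $g$. Near $x$ we may replace $E$ by $\{g\}$. Let $c=1$ for a rotation and $c=0$ for a reflection. We may take $U_1\supset U_2$ to be concentric open cells in a flattening chart, with an invariant ball $B$ satisfying $f^{-1}(U_2)\subset B\subset f^{-1}(U_1)$. In
\[ f^{-1}(U_2-\Phi_E)\longrightarrow B-\Lambda_E\longrightarrow f^{-1}(U_1)-\Lambda_E \]
the first two spaces have the homotopy type of $S^c$, by P.4 and P.3. The composite is a homology isomorphism by P.4 and Lemma \ref{one}. Hence the first map is a homotopy equivalence, and it provides the required pair. The same argument shows that $\cP_{\{g\}}(U)$ is $\infty$-connected for every nontrivial rotation $g\in K$ and every $U$.

\underline{Case 2}: $K_x$ is a dihedral group generated by two reflections. Let $g\in K_x$ be a nontrivial rotation and $\ell=\Fix\varphi(g)$. Let $U_2$ be a small $K_x$-invariant neighborhood of $x$, in which no other element of $K$ has a fixed point. The pair $\cP_{\{g\}}(U_2)$ is invariant and $\infty$-connected. Folding $\R^3$ onto a closed chamber of $\rho(K_x)$ retracts this pair onto its intersection with the chamber, which is therefore $\infty$-connected. The walls form the manifold boundary of both members of that intersection, so deleting them changes no homotopy types. Taking the union over all chambers, we find that
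\[ \bigl(f^{-1}(U_2)-\Lambda_E,\ f^{-1}(U_2-\ell)-\Lambda_E\bigr) \]
is $\infty$-connected. So is $\cP_E(U_2-\ell)$, since only Case 1 occurs in $U_2-\ell$. Hence $\cP_E(U_2)$ is $\infty$-connected.
\end{proof}

We now show how a second factor supplies the connectivity which is missing in Lemma \ref{one}.

\begin{proposition}\label{two}
Let $G$ act topologically on a connected manifold $Z$, and suppose that the kernel $K$ of this action is tame. Let $F=f\times\id:\R^3\times Z\to\R^3\times Z$. Then for every open $U\subset\R^3\times Z$ the pair
\[ \bigl(F^{-1}(U)-\Sigma,\ F^{-1}(U-\Sigma)\bigr) \]
is $2$-connected. Here $\Sigma$ denotes the singular sets of source and target.
\end{proposition}

\begin{proof}
Let $u=(u_1,u_2)$ map $(D,\partial D)$ into this pair, where $D$ is a disk of dimension $\leqslant2$. For $y\in D$ put $E_y=G_{u_2(y)}-\{1\}$. Choose an open neighborhood $U_y\times Z_y\subset U$ of $Fu(y)$ such that only elements of $G_{u_2(y)}$ have fixed points in $Z_y$. Then $\cP_{E_y}(U_y)\times Z_y$ is a subpair of our pair. The map $u$ sends a neighborhood of $y$ into its first member, and into its second member if $y\in\partial D$. For $y\notin\partial D$ we take this neighborhood disjoint from $\partial D$.

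Triangulate $D$ so that each top-dimensional simplex $t$ lies in one of these neighborhoods, and denote the corresponding data by $E_t,U_t,Z_t$. For any simplex $s$ let
\[ E_s=\bigcup_{t\supset s}E_t,\qquad U_s=\bigcap_{t\supset s}U_t,\qquad \cP_s=\cP_{E_s}(U_s). \]
Then $\cP_s\subset\cP_{s'}$ for $s\subset s'$. Moreover $u_1(s)$ lies in the first member of $\cP_s$, and in the second if $s\subset\partial D$.

By Lemma \ref{one} and homotopy extension, we can deform $u_1$ rel $\partial D$, keeping each $s$ in the first member of $\cP_s$, until each vertex and each edge $s$ lies in the second member. During this homotopy $u(t)$ stays in the first member of $\cP_t\times Z_t$. This settles the case $\dim D\leqslant1$.

Now let $t$ be a triangle. The map $u_1$ sends a closed collar of $\partial t$ into the second member of $\cP_t$. Let $t'$ be the disk inside this collar. Points with stabilizer exactly $K$ are dense in $Z$, by Newman's theorem (cf.\ [8]). Deform $u_2|t$ in $Z_t$, rel $\partial t$, until it sends $t'$ to one such point $z$. Then $u$ sends the collar into $F^{-1}(U-\Sigma)$. On $\R^3\times\{z\}$ only elements of $K$ have fixed points. So it remains to compress $u_1|t'$ in $\cP_{K-\{1\}}(U_t)$, which is possible by Lemma \ref{tame}.
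\end{proof}

\subsection{Shrinking}

\begin{proposition}\label{shrink}
Let $S$ be the round $n$-sphere, $n\geqslant5$, with an effective orthogonal action of $G$. Let $X$ be the $n$-sphere with an effective topological action, and let $F:S\to X$ be equivariant and cell-like. Assume:
\begin{enumerate}
\item[(a)] $F$ maps $\Sigma_S$ bijectively onto $\Sigma_X$;
\item[(b)] for $y\in\Sigma_S$, the fiber through $y$ has arbitrarily small open neighborhoods $B$ such that $b-\Sigma_S\to B-\Sigma_S$ is a homotopy equivalence for all small open round balls $b$ centered at $y$;
\item[(c)] $(F^{-1}(U)-\Sigma_S,\ F^{-1}(U-\Sigma_X))$ is $2$-connected for all open $U\subset X$.
\end{enumerate}
Then $S$ and $X$ are equivariantly homeomorphic.
\end{proposition}

\begin{proof}
Give $X$ an invariant metric. Put
\[ Q=(S-\Sigma_S)/G,\qquad A=(F^{-1}(\Sigma_X)-\Sigma_S)/G,\qquad V_\eta=(N(\Sigma_S,\eta)-\Sigma_S)/G . \]
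Then $Q$ is a smooth manifold, $A$ is closed in $Q$, and $Q-V_\eta$ is compact. We measure sizes in $Q$ by the map $Q\to X/G$. A connected subset of $X$ has diameter at most $2|G|$ times that of its image in $X/G$. So small isotopies of $Q$ lift to equivariant isotopies which are small in $X$.

\underline{Step 1}: \emph{Given $\gamma,\delta>0$, there is $\gamma'\in(0,\gamma)$ such that for all small $\eta$, every map of a compact polyhedral pair of dimension $\leqslant n$ into $(Q,V_\eta)$ over $N(\Sigma_X,\gamma')$ has a compression of size $<\delta$ over $N(\Sigma_X,\gamma)$.}

We work in $S-\Sigma_S$. Let $x=F(y)$ with $y\in\Sigma_S$, and let $U_1$ be a neighborhood of $x$. Choose $b\subset B\subset F^{-1}(U_1)$ as in (b), with $\overline b$ meeting only those fixed spheres which pass through $y$. By (a), $x$ has a neighborhood $U_2$ with $F^{-1}(\overline U_2)\subset B$ and $F^{-1}(\overline U_2)\cap\Sigma_S\subset b$. For small $\eta$, the set $b_\eta=b\cap N(\Sigma_S,\eta)$ contains $F^{-1}(U_2)\cap N(\Sigma_S,\eta)$ and is star-shaped about $y$. Radial contraction and (b) show that $(B-\Sigma_S,\,b_\eta-\Sigma_S)$ is $\infty$-connected. Hence every cell over $U_2$ with boundary in $N(\Sigma_S,\eta)$ can be compressed over $U_1$.

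The set $U_2$ does not depend on $\eta$. Since $\Sigma_X$ is compact, we can therefore choose the constants $\delta_{n+1}>\dots>\delta_0$ of Lemma \ref{skeleta} in this order, with $C=\Sigma_X$ and $\delta_{n+1}<\min(\gamma,\delta/2)$, so that they work for all small $\eta$. The equivariant form of that lemma gives the claim.

\underline{Step 2}: \emph{Given $\eps>0$, for all small $\eta$ there is an equivariant homeomorphism $h$ of $S$ with $d(Fh,F)<\eps$ and $h(F^{-1}(\Sigma_X))\subset N(\Sigma_S,\eta)$.}

Put $\eps'=\eps/(6|G|)$, and take $\delta$ and $m$ from P.5 for $\eps'$ and $r=n-3$. Using Step 1 $m$ times, we find $\gamma_0<\dots<\gamma_m$ such that for small $\eta$ the hypothesis of P.5 holds with $V=V_\eta$ and with $M_i$ the part of $Q$ over $N(\Sigma_X,\gamma_i)$.

Triangulate $Q$ so that the images of simplices in $X/G$ have diameter $<\min(\eps',\gamma_0/3)$, and so that their diameters in $S/G$ tend to zero near $\Sigma_S/G$. Let $R\subset M_0$ be the subcomplex generated by the simplices which have a point over $N(\Sigma_X,\gamma_0/3)$. By P.5 there is an isotopy of size $<\eps'$ whose end $h_1$ satisfies
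\[ R^{(n-3)}\subset h_1(V). \]
The simplices of $R$ which are not contained in $h_1(V)$ generate a finite subcomplex $R_1$. Let $T$ be the 2-complex in the barycentric subdivision of $R_1$ dual to $R_1^{(n-3)}$.

By (c) and Lemma \ref{skeleta}, maps of compact polyhedral pairs of dimension $\leqslant2$ into $(Q,Q-A)$ have arbitrarily small compressions. Since $2\leqslant n-3$, P.5 applies with all $M_i=Q$. It gives an isotopy of size $<\min(\eps',\gamma_0/3)$ whose end $h_2$ satisfies
\[ T\subset h_2(Q-A). \]
The bound on the size also gives $h_2(A)\subset R$.

Now push along the join lines from the $(n-3)$-skeleton of $Q$ towards its dual, as in [24]. This is an isotopy preserving every simplex. As $R_1$ is compact, its end $\theta$ can be chosen so that $R_1\subset\theta h_1(V)\cup h_2(Q-A)$. The other simplices of $R$ remain in $\theta h_1(V)$. Therefore $h_2(A)\subset\theta h_1(V)$. Lift the three isotopies to $S-\Sigma_S$, and extend the resulting lift of $h_1^{-1}\theta^{-1}h_2$ by the identity on $\Sigma_S$. This is the required $h$.

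\underline{Step 3}: \emph{There is an equivariant cell-like map $F':S\to X$ whose fibers over $\Sigma_X$ are points.}

Let $h$ be as in Step 2 and let $x\in\Sigma_X$. Every point of $h(F^{-1}(x))$ is $\eta$-close to some $y\in\Sigma_S$, and then $F(y)$ is close to $x$. By (a), $F|\Sigma_S$ has a uniformly continuous inverse. So the sets $h(F^{-1}(x))$, $x\in\Sigma_X$, are uniformly small when $\eps$ and $\eta$ are small.

We apply the Baire category proof of Bing's shrinking criterion (cf.\ [13]). Let $\mathcal E$ be the uniform closure of the set of maps $Fk$, where $k$ runs over the equivariant homeomorphisms of $S$. Its members are equivariant, and they are cell-like by P.4. Those whose fibers over $\Sigma_X$ all have diameter $<1/i$ form an open subset of $\mathcal E$. This subset is dense, because $Fh^{-1}k$ is close to $Fk$ and has fibers $k^{-1}h(F^{-1}(x))$. Take $F'$ in the intersection over all $i$.

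\underline{Step 4}: \emph{The free part.} A one point fiber over a singular point is singular, so $F'^{-1}(\Sigma_X)=\Sigma_S$. Thus $F'$ induces a cell-like map of $n$-manifolds $Q\to(X-\Sigma_X)/G$. By P.4 it can be approximated by homeomorphisms, with error tending to zero at the singular set. A sufficiently close approximation lifts to an equivariant homeomorphism $S-\Sigma_S\to X-\Sigma_X$ which is equally close to $F'$. Together with $F'|\Sigma_S$, this lift is a continuous equivariant bijection $S\to X$.
\end{proof}

\subsection{Conclusion}

We now prove Theorems 1 and 2.

\begin{proof}
For Theorem 1, let $(\rho,f)$ and $(\rho',f')$ be the models of $\varphi$ and $\psi$, and put $F=f\times f'$. For the implication (iii)$\Rightarrow$(i) of Theorem 2, put $F=f\times\id_W$. In both cases $F$ extends to an equivariant cell-like map $S\to X$ of one point compactifications of dimension $\geqslant5$, and the action on $S$ is orthogonal. We check the hypotheses of Proposition \ref{shrink}.

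(a) The fixed point set of $g$ in a product is the product of its fixed point sets. So this follows from Proposition \ref{model}.

(b) The fiber through $\infty$ is a point, and there we take round balls. Let $y=(y_1,y_2)$ be any other singular point and let $x=(x_1,x_2)=F(y)$. By (a), $G_x$ fixes $y$. Let $B=\Int B_1\times\Int B_2$, where $B_i$ is a small invariant ball around the fiber over $x_i$, given by Lemma \ref{fibers} (in $W$ we take a round ball). Only elements of $G_x$ have fixed points in $B$. By P.3, there are coordinates in which $B$ is convex and $G_x$ acts linearly. Contracting towards $y$ in these coordinates gives arbitrarily small neighborhoods $B'$ of $y$ for which $B'-\Sigma_S\to B-\Sigma_S$ is a homotopy equivalence. Small concentric round balls have the same property among themselves. Interleaving the two families proves (b).

(c) The point $\infty$ is singular and can be ignored. For $F=f\times\id_W$, hypothesis (iii) says that the kernel of $W$ is tame, and Proposition \ref{two} applies. For $F=f\times f'$, factor $F=F_2F_1$ through $Y=(\R^3,\varphi)\times(\R^3,\rho')$, where $F_1=f\times\id$ and $F_2=\id\times f'$. Consider
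\[ F^{-1}(U-\Sigma_X)\ \subset\ F_1^{-1}\bigl(F_2^{-1}(U)-\Sigma_Y\bigr)\ \subset\ F^{-1}(U)-\Sigma_S . \]
The second inclusion is $2$-connected by Proposition \ref{two} for $f$, with $Z=(\R^3,\rho')$. Since $F_1$ is cell-like, the first is homotopy equivalent to $F_2^{-1}(U-\Sigma_X)\subset F_2^{-1}(U)-\Sigma_Y$. This is $2$-connected by Proposition \ref{two} for $f'$, with $Z=(\R^3,\varphi)$. In both applications the kernel is trivial.

Hence there is an equivariant homeomorphism $S\to X$. The preimage of $\infty$ is a fixed point of $S$, and the equivariant isometries of $S$ are transitive on its fixed points. So we may assume that $\infty$ goes to $\infty$. Deleting this point proves Theorem 1 and (iii)$\Rightarrow$(i).

The implication (i)$\Rightarrow$(ii) is trivial. Assume (ii), and let $g\neq1$ act trivially on $W$. By Proposition \ref{model}, $\Phi=\Fix\varphi(g)$ is a point or a properly embedded topological line or plane. A point is locally flat, so consider the other two cases. By (ii), $\Phi\times W$ is locally flat in $\R^3\times W$. If $U$ is a neighborhood of $x\in\Phi$, then $U\times W$ contains a flattening chart around $(x,0)$, and this chart contains $U'\times\{0\}$ for a smaller neighborhood $U'$ of $x$. Thus $U'-\Phi\to U-\Phi$ factors through a space with the homotopy type of $S^0$ if $\Phi$ is a plane, and of $S^1$ if $\Phi$ is a line. In the first case the complement is locally simply connected at $\Phi$, and $\Phi$ is locally flat by Bing's criterion [5]. In the second case the local fundamental groups of the complement are abelian, and $\Phi$ is locally flat by Cannon's criterion [10]. This proves (iii).
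\end{proof}

\section{Remarks}

We end with a local form of the theorems and a comment on their range.

\medskip
\textbf{Remark 3.1}: \emph{Let $G$ act topologically and effectively on connected 3-manifolds $M$ and $M'$. Then the diagonal action on $M\times M'$ is locally linear. So is the action on $M\times W$, for every faithful representation $W$ with $\dim W\geqslant2$.}

\medskip
\textbf{Remark 3.2}: \emph{Theorem 1 is false with $\R^4$ and $O(4)$ in place of $\R^3$ and $O(3)$.}

\medskip
\textbf{Proof of 3.1}: Let a subgroup $H$ fix $x\in M$. The proof of Lemma \ref{balls}, applied to $H$, takes place near $x$, and it uses smoothness only near the $H$-orbit of a small sphere around $x$. By P.1 we can smooth the action near that set by a small change which leaves it unchanged near $x$. The new action has an invariant ball around $x$, on which it is effective by Newman's theorem. Hence the germ of the $H$-action at $x$ is the germ of an effective action on $\R^3$. Now take $H$ to be the stabilizer of a point of the product and apply Theorem 1 or Theorem 2.

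\medskip
\textbf{Proof of 3.2}: If $\varphi$ is effective and $\varphi\times\varphi\cong\rho\oplus\rho$, then $\rho$ is faithful. But some finite groups act effectively on $\R^4$ and do not embed in $O(4)$ (cf.\ [14] and Remark 3.2 of [16]).

\section*{References}

\begin{flushleft}
[1] S. Armentrout, Cellular decompositions of 3-manifolds that yield 3-manifolds, Mem. Amer. Math. Soc. 107 (1971).

[2] C. D. Bass, Some products of topological spaces which are manifolds, Proc. Amer. Math. Soc. 81 (1981), 641--646.

[3] R. H. Bing, A homeomorphism between the 3-sphere and the sum of two solid horned spheres, Ann. of Math. 56 (1952), 354--362.

[4] R. H. Bing, The cartesian product of a certain nonmanifold and a line is $E^4$, Ann. of Math. 70 (1959), 399--412.

[5] R. H. Bing, A surface is tame if its complement is 1-ULC, Trans. Amer. Math. Soc. 101 (1961), 294--305.

[6] R. H. Bing, Inequivalent families of periodic homeomorphisms of $E^3$, Ann. of Math. 80 (1964), 78--93.

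[7] R. H. Bing, Radial engulfing, Conference on the Topology of Manifolds (Michigan State Univ., 1967), Prindle, Weber \& Schmidt, 1968, 1--18.

[8] G. E. Bredon, Introduction to Compact Transformation Groups, Academic Press, 1972.

[9] G. E. Bredon, Sheaf Theory, 2nd ed., Grad. Texts in Math. 170, Springer, 1997.

[10] J. W. Cannon, ULC properties in neighbourhoods of embedded surfaces and curves in $E^3$, Canad. J. Math. 25 (1973), 31--73.

[11] R. J. Daverman and G. A. Venema, Embeddings in Manifolds, Grad. Stud. Math. 106, Amer. Math. Soc., 2009.

[12] J. Dinkelbach and B. Leeb, Equivariant Ricci flow with surgery and applications to finite group actions on geometric 3-manifolds, Geom. Topol. 13 (2009), 1129--1173.

[13] R. D. Edwards, The topology of manifolds and cell-like maps, Proc. Internat. Congress Math. (Helsinki, 1978), 111--127.

[14] S. Kwasik and R. Schultz, Desuspension of group actions and the ribbon theorem, Topology 27 (1988), 443--457.

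[15] S. Kwasik and R. Schultz, Icosahedral group actions on $\R^3$, Invent. Math. 108 (1992), 385--402.

[16] S. Kwasik and F. Sun, Topological symmetries of $\R^3$, arXiv:1602.05295.

[17] R. C. Lacher, Cell-like mappings I, Pacific J. Math. 30 (1969), 717--731.

[18] D. R. McMillan, A criterion for cellularity in a manifold, Ann. of Math. 79 (1964), 327--337.

[19] W. H. Meeks and S.-T. Yau, Topology of three-dimensional manifolds and the embedding problems in minimal surface theory, Ann. of Math. 112 (1980), 441--484.

[20] W. H. Meeks and S.-T. Yau, Group actions on $\R^3$, The Smith Conjecture, Academic Press, 1984, 167--179.

[21] J. Pardon, Smoothing finite group actions on three-manifolds, Duke Math. J. 170 (2021), 1043--1084.

[22] L. C. Siebenmann, Approximating cellular maps by homeomorphisms, Topology 11 (1972), 271--294.

[23] L. Siebenmann, L. Guillou and H. H\"ahl, Les voisinages ouverts r\'eguliers: crit\`eres homotopiques d'existence, Ann. Sci. \'Ecole Norm. Sup. 7 (1974), 431--461.

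[24] J. Stallings, The piecewise-linear structure of Euclidean space, Proc. Cambridge Philos. Soc. 58 (1962), 481--488.

[25] M. Steinberger and J. West, Approximation by equivariant homeomorphisms I, Trans. Amer. Math. Soc. 302 (1987), 297--317.

[26] F. Sun, Topological symmetries of $\R^3$, II, Preprint, Tulane University, 2016.

[27] P. Wright, Radial engulfing in codimension three, Duke Math. J. 38 (1971), 295--298.

[28] J. W. T. Youngs, Homeomorphic approximations to monotone mappings, Duke Math. J. 15 (1948), 87--94.

[29] B. P. Zimmermann, On topological actions of finite groups on $S^3$, arXiv:1606.07626.
\end{flushleft}

\end{document}
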